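\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Type I Racah coefficients]{Type I Racah coefficients of
$\SO_0(1,d+1)$:\\ two Barnes integrals are necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d>1$ we express the Racah coefficient of six type I
representations of $\SO_0(1,d+1)$ through a two-fold Barnes-Mellin
integral, in place of the four-fold integral of Krasnov and Louko. We prove
that two is optimal: for no $d>1$ is the coefficient a finite linear
combination, with gamma function coefficients, of one-fold Barnes integrals.
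The formula also gives the meromorphic continuation in all six labels, a
symmetry under the Weyl group of type $\mathsf D_6$ in every dimension, and
an expression bilinear in ${}_4F_3(1)$ series in every even dimension.
\end{abstract}
\maketitle

\section{Introduction and the Main Result}
\label{sec:intr}

The Racah-Wigner (RW) coefficients, or $6j$-symbols, of a group compare two
ways of reducing a tensor product of three representations. For $\SU(2)$ they
are given by a single sum. For a non-compact group sums turn into
Barnes-Mellin integrals, and one would like to know how many integrals are
needed. Here we answer this question for the type I representations of
$\SO_0(1,d+1)$, those that occur in $L^2$ of the hyperbolic space $H_{d+1}$.
Their RW coefficients appear in spin foam models, and in conformal field
theory as scalar crossing kernels. Throughout, $d>1$ is an integer.

Krasnov and Louko \cite{KL} represented these coefficients by four
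Barnes-Mellin integrals. They gave a heuristic argument that no fewer than
three should be expected, and asked for a simpler formula. Much simpler
formulas are now known in special dimensions. For $d=2$, Ismagilov \cite{Is}
and Derkachov and Spiridonov \cite{DS} found a bilateral sum of Barnes
integrals. Liu, Perlmutter, Rosenhaus and Simmons-Duffin \cite{LPRS}, who
also allow spin, obtained expressions bilinear in ${}_4F_3(1)$ series for
$d=2,4$, and linear in them for $d=1$. For general $d$, Mellin
representations and their residues are studied in \cite{ST}, and Chen and
Kyono \cite{CK} give a double series of Kamp\'e de F\'eriet functions, each
of which is itself a double series. On the compact side, Ali\v sauskas
\cite{Al} reduced the $6j$-symbols of symmetric representations of $\SO(n)$
to terminating double sums. We know of no earlier lower bound on the number
of integrals.

A type I representation is labelled by its conformal dimension. We write
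\[
h=d/2,\qquad \theta=h-1,\qquad \Delta_i=h+\nu_i,\qquad
\bar\Delta_i=h-\nu_i,\qquad \nu_i\in i\RR .
\]
The normalization of the RW coefficient $(6\Delta)$ is that of \cite{KL} and
is recalled in section \ref{sec:rw}. The coupled triples are $(123)$,
$(156)$, $(246)$ and $(345)$. Our formula is
\begin{gather}
(6\Delta)=\frac{\pi^{7h}\,\Gamma(h)}
{16\prod_{i=1}^6\Gamma(\Delta_i)\Gamma(\bar\Delta_i)}\,J,\qquad
J=\Psi\prod_{i,j=1}^4\Gamma(h-a_i-b_j),\label{result}\\
\Psi=-\iint\frac{du\,dv}{(2\pi i)^2}\,f(u)\,g(v)
\left[\pi\cot\pi(u+v)\,D(u+v)-\frac{\delta_{d,2}}{u+v}\right].
\label{double}
\end{gather}
The contours are the lines ${\rm Re}\,u={\rm Re}\,v=r$ with $-1/4<r<0$, and
the integral converges absolutely. The ingredients are
\begin{gather}
f(u)=\prod_{j=1}^4\frac{\Gamma(a_j+u)}{\Gamma(h-b_j+u)},\qquad
g(v)=\prod_{j=1}^4\frac{\Gamma(b_j+v)}{\Gamma(h-a_j+v)},\label{fg}\\
D(l)=\frac{(2l+d-2)\,\Gamma(l+d-2)}{\Gamma(d-1)\,\Gamma(l+1)},\nonumber
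\end{gather}
where $D$ is a polynomial of degree $d-2$, and
\begin{equation}\label{ab}
\begin{aligned}
a_{1,2}&=\frac{h-\nu_1+\nu_4}{4}\pm\frac{\nu_3}{2},&
a_{3,4}&=\frac{h+\nu_1-\nu_4}{4}\pm\frac{\nu_6}{2},\\
b_{1,4}&=\frac{h-\nu_1-\nu_4}{4}\pm\frac{\nu_2}{2},&
b_{3,2}&=\frac{h+\nu_1+\nu_4}{4}\pm\frac{\nu_5}{2}.
\end{aligned}
\end{equation}
The upper sign goes with the first index, and $\sum_j(a_j+b_j)=d$. As the
cotangent is a ratio of gamma functions, \eqref{double} is a two-fold
Barnes-Mellin integral (for $d=2$, a sum of two).

To say that this cannot be improved we need some terminology. An \emph{affine
form} is a complex constant plus a rational linear combination of the
$\nu_i$. A \emph{gamma product} is a product of a rational function of $\nu$,
the exponential of a complex linear function of $\nu$, and finitely many
factors $\Gamma(\text{affine form})^{\pm1}$. A \emph{one-fold Barnes
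integral} is an absolutely convergent integral
\begin{equation}\label{onefold}
I(\nu)=\int ds\,e^{\zeta s}\prod_{k}\Gamma\bigl(m_ks+q_k(\nu)\bigr)^{\pm1},
\qquad \zeta\in\CC,\quad m_k\in\QQ\setminus\{0\},
\end{equation}
with any finite number of affine forms $q_k$. Its contour has vertical ends
and separates the ascending sequences of poles from the descending ones. All
these data may depend on $d$ in any way. Up to a gamma product, every
convergent series ${}_{p+1}F_p(1)$ whose parameters are affine forms is such
an integral. The second half of our main result is the following.

\medskip\noindent\textbf{Optimality.} \emph{For no $d>1$ is there an identity
$(6\Delta)=\sum_j G_jI_j$, with finitely many gamma products $G_j$ and
one-fold Barnes integrals $I_j$, on a non-empty open set of $\nu\in\CC^6$.}
\medskip

Here $(6\Delta)$ is continued analytically in $\nu$. That this is possible is
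the first of three consequences of our formula.
\begin{enumerate}
\item[(i)] $J$ is an entire function of $\nu$ times the $32$ factors
$\Gamma\bigl(\frac12(h\pm\nu_i\pm\nu_j\pm\nu_k)\bigr)$, where $(ijk)$ runs
over the coupled triples.
\item[(ii)] $J$ is invariant under the Weyl group $W(\mathsf D_6)$, of order
$23040$. It acts by permutations and even numbers of sign changes on the six
quantities $\frac12(\nu_i\pm\nu_{i+3})$, $i=1,2,3$.
\item[(iii)] For every even $d$, $(6\Delta)$ is a finite sum of products of
two ${}_4F_3(1)$ series with gamma product coefficients; see \eqref{even}.
\end{enumerate}
The symmetry (ii) was established by Venkatesh and Wang \cite{VW} for
$\SO_3$ over local fields; the real and complex fields correspond to $d=1$
and $d=2$. For the Regge symmetries that it contains see \cite{AS} when $d=2$
and \cite{Al} in the compact case. Property (iii) extends the scalar case of
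the formulas of \cite{LPRS} to all even $d$. We do not decide whether
\emph{products} of one-fold integrals can suffice for odd $d$.

The formula itself has a short derivation. We send the boundary points of two
opposite edges of the tetrahedron to $0$ and $\infty$. What remains is a ring
of four commuting convolution operators, which we diagonalize. This is the
Gegenbauer technique of \cite{CKT}, and for $d=2$ it produces a formula of
the type found in \cite{Is,DS}. Optimality takes more work. The translates of
$\Psi$ span a three-dimensional space over the rational functions, and we
study how its recursion relations degenerate along a hyperplane. For a
one-fold integral every such degeneration comes from a residue of the
integrand. It turns out that residues of a single integrand cannot account
for the degeneration of $\Psi$.

Section \ref{sec:rw} recalls the definition of $(6\Delta)$. We derive
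\eqref{result} and \eqref{double} in section \ref{sec:comp}, and (i)--(iii)
in section \ref{sec:prop}. The recursion relations are obtained in section
\ref{sec:rec} and their degeneration in section \ref{sec:index}. Optimality
is proved in section \ref{sec:opt}. Two technical steps are carried out in
the appendices.

\section{Racah-Wigner coefficients. Choice of gauge}
\label{sec:rw}

In the upper half-space model of $H_{d+1}$ the bulk-to-boundary propagator is
$K_\Delta(\xi,x)=\xi_0^\Delta(\xi_0^2+|\xi-x|^2)^{-\Delta}$, and the
bulk-to-bulk one is $\int d^dx\,K_\Delta(\xi,x)K_{\bar\Delta}(\xi',x)$. The
symbol $(6\Delta)$ is the integral over four bulk points of six bulk-to-bulk
propagators, with the infinite group volume removed. With $x_{ij}=|x_i-x_j|$,
each bulk integration gives a 3-point function \cite[Section 4]{KL},
\begin{align}
&C_{\Delta_1,\Delta_2,\Delta_3}(x_1,x_2,x_3)=
\frac{C(\Delta_1,\Delta_2,\Delta_3)}
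{x_{12}^{\Delta_1+\Delta_2-\Delta_3}x_{13}^{\Delta_1+\Delta_3-\Delta_2}
x_{23}^{\Delta_2+\Delta_3-\Delta_1}},\nonumber\\
&C(\Delta_1,\Delta_2,\Delta_3)=\frac{\pi^h}{2}\,\Gamma(\Sigma-h)
\prod_{i=1}^3\frac{\Gamma(\Sigma-\Delta_i)}{\Gamma(\Delta_i)},\qquad
\Sigma=\frac{\Delta_1+\Delta_2+\Delta_3}{2}.\label{C}
\end{align}
The precise definition, which is that of \cite{KL}, is then
\begin{multline}\label{def}
(6\Delta)=\int'\prod_{i=1}^6d^dx_i\;
C_{\Delta_1,\Delta_2,\Delta_3}(x_1,x_2,x_3)\,
C_{\bar\Delta_1,\Delta_5,\Delta_6}(x_1,x_5,x_6)\\
\times C_{\Delta_4,\bar\Delta_2,\bar\Delta_6}(x_4,x_2,x_6)\,
C_{\bar\Delta_4,\bar\Delta_5,\bar\Delta_3}(x_4,x_5,x_3).
\end{multline}
The prime means that three of the points, $x_A,x_B,x_C$, are held fixed and
the factor $(x_{AB}x_{AC}x_{BC})^d$ is inserted.

In \cite{KL} the fixed points are $x_3,x_5,x_6$. Any other three give the
same answer, by the usual Faddeev-Popov argument. Indeed, the group is
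unimodular and acts transitively, with compact stabilizers, on triples of
distinct points. With a suitable Haar measure $dg$, the image of $dg$ under
the orbit map of any triple is therefore the invariant measure
$d^dx_Ad^dx_Bd^dx_C/(x_{AB}x_{AC}x_{BC})^d$. Let $\rho(x_A,x_B,x_C)\ge0$ have
integral $1$ against this measure. Then \eqref{def} equals $\int\Omega\rho$,
where $\Omega$ is the invariant integrand on all six points. Let $\rho'$ be
such a function of another three of the points. Inserting
$1=\int dg\,\rho'(gx)$ and substituting $x\to g^{-1}x$ turns $\int\Omega\rho$
into $\int\Omega\rho'$. The same argument for $|\Omega|$ shows that absolute
convergence does not depend on the choice either.

\section{Evaluation of the boundary integrals}
\label{sec:comp}

We take $x_1=\infty$, $x_4=0$ and $|x_2|=1$. The powers of $|x_1|$ cancel
against the inserted factor. Apart from the four constants \eqref{C}, the
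integrand becomes
\begin{multline*}
x_{23}^{-2c_1}x_{35}^{-2c_2}x_{56}^{-2c_3}x_{62}^{-2c_4}\;
|x_2|^{-h-\nu_4+\nu_2-\nu_6}\,|x_6|^{-h-\nu_4-\nu_2+\nu_6}\\
\times|x_3|^{-h+\nu_4+\nu_3-\nu_5}\,|x_5|^{-h+\nu_4-\nu_3+\nu_5},
\end{multline*}
where $c_j=a_j+b_j$. Put $x_i=e^{t_i}n_i$ with $n_i\in S^{d-1}$, so that
$d^dx=e^{2ht}dt\,dn$. Comparing the powers of each $e^{t_i}$ with the help of
\eqref{ab}, we find that the integrand is the product, around the ring
$x_2\to x_3\to x_5\to x_6\to x_2$, of the kernels
\[
k_j(t,n;t',n')=e^{(a_j-b_j)(t'-t)}\bigl(2\cosh(t-t')-2n\cdot n'\bigr)^{-c_j},
\qquad j=1,\dots,4 .
\]
So the integral is the value $Z$ on the diagonal of the convolution
$k_1*k_2*k_3*k_4$ on $\RR\times S^{d-1}$. Now $a_j-b_j$ is imaginary and
${\rm Re}\,c_j=d/4$. Each kernel thus decays exponentially and has a
singularity of order $d/2$, so it lies in $L^p$ for $1\le p<2$. By Young's
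inequality $|k_1|*|k_2|$ and $|k_3|*|k_4|$ lie in $L^2$. Hence $Z$ converges
absolutely and may be computed by Plancherel's formula.

The eigenvalues follow from the standard chain rule \cite{CKT}. For a
spherical harmonic $Y_l$ of degree $l$, and for
${\rm Re}\,c,{\rm Re}\,\beta<h<{\rm Re}(c+\beta)$, it reads
\[
\int\frac{d^dy\;Y_l(y/|y|)}{|x-y|^{2c}|y|^{2\beta}}=
\frac{\pi^h\,\Gamma(h-c)\,\Gamma(h-\beta+\frac l2)\,
\Gamma(c+\beta-h+\frac l2)}
{\Gamma(c)\,\Gamma(\beta+\frac l2)\,\Gamma(d-c-\beta+\frac l2)}\,
\frac{Y_l(x/|x|)}{|x|^{2c+2\beta-d}} .
\]
Take $c=c_j$ and $\beta=h-a_j-s$ with $s\in i\RR$. This shows that $k_j$
multiplies $e^{2st}Y_l(n)$ by
\[
\pi^h\,\frac{\Gamma(h-c_j)}{\Gamma(c_j)}\,
\frac{\Gamma(a_j+\frac l2+s)\,\Gamma(b_j+\frac l2-s)}
{\Gamma(h-b_j+\frac l2+s)\,\Gamma(h-a_j+\frac l2-s)} .
\]
The number $D_l$ of independent harmonics of degree $l$ is $D(l)$, except
that $D_0=1=D(0)-1$ when $d=2$. The sphere has volume $2\pi^h/\Gamma(h)$, and
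the Plancherel measure on the line is $2\,ds/2\pi i$. Therefore
\begin{gather}
Z=\pi^{3h}\,\Gamma(h)\prod_{j=1}^4\frac{\Gamma(h-c_j)}{\Gamma(c_j)}\;\Psi,
\nonumber\\
\Psi=\sum_{l=0}^\infty D_l\int_{{\rm Re}\,u=l/2}\frac{du}{2\pi i}\,
f(u)\,g(l-u).\label{sum}
\end{gather}
The constants combine neatly. For example,
\[
C(\Delta_1,\Delta_2,\Delta_3)\,\frac{\Gamma(h-c_1)}{\Gamma(c_1)}=
\frac{\pi^h\prod_{\pm,\pm}\Gamma\bigl(\frac12(h+\nu_1\pm\nu_2\pm\nu_3)\bigr)}
{2\,\Gamma(\Delta_1)\Gamma(\Delta_2)\Gamma(\Delta_3)} .
\]
In the same way the other three constants give the arguments
$\frac12(h-\nu_4\pm\nu_3\pm\nu_5)$, $\frac12(h-\nu_1\pm\nu_5\pm\nu_6)$ and
$\frac12(h+\nu_4\pm\nu_2\pm\nu_6)$. These sixteen numbers are the
$h-a_i-b_j$. We have obtained \eqref{result}, with $\Psi$ given by
\eqref{sum}.

It remains to identify \eqref{sum} with \eqref{double}. The functions $f,g$
are holomorphic to the right of $-d/8$. By Stirling's formula they are
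$O(|u|^{-d})$ and $O(|v|^{-d})$ there. On the contours the integrand of
\eqref{double} is thus $O((1+|u|)^{-2}(1+|v|)^{-2})$, and the $v$ contour may
be closed to the right. The poles enclosed are $v=l-u$, $l\ge0$, where the
square bracket has residue $D_l$. The resulting sum is dominated by a
multiple of $\sum_l(1+|u|)^{-d}(1+l)^{-2}$ and can be integrated term by
term. Moving the contour of the $l$th term to ${\rm Re}\,u=l/2$ gives
\eqref{sum}.

\section{Poles, symmetries and even dimensions}
\label{sec:prop}

Let $\nu$ range over a bounded subset of $\CC^6$. For large $l$ the contour
in \eqref{sum} separates the poles of $f(u)$ from those of $g(l-u)$, and the
$l$th term is holomorphic and uniformly $O(l^{-d-1})$. Each of the finitely
many other terms is continued meromorphically by deforming its contour. It
has at most simple poles, along the hyperplanes $a_i+b_j+l\in\ZZ_{\le0}$ on
which the contour is pinched. Hence $\Psi/\prod\Gamma(a_i+b_j)$ is entire,
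which is (i). Only the term $l=0$ contributes to the pole at $a_1+b_1=0$.
Taking the residue at $u=-a_1$, we get
\begin{equation}\label{res}
\mathop{\rm Res}_{a_1+b_1=0}J=\frac1{\Gamma(h)}
\prod_{j=2}^4\Gamma(a_j+b_1)\Gamma(a_1+b_j)\prod_{i,j=2}^4\Gamma(h-a_i-b_j).
\end{equation}

Next, put $y_{2i-1},y_{2i}=\frac12(\nu_i\pm\nu_{i+3})$. Clearly $J$ is
symmetric in the $a_j$ and in the $b_j$. These two symmetric groups act as
$W(\mathsf D_3)$ on $(y_2,y_5,y_6)$ and on $(y_1,y_3,y_4)$ respectively. In
particular $J$ is even in each of $\nu_2,\nu_3,\nu_5,\nu_6$. By section
\ref{sec:rw}, a relabelling of the tetrahedron in \eqref{def} leaves $J$
invariant, and it acts on the $\nu_i$ by a permutation with some changes of
sign. So $J$ is even in every $\nu_i$. The reflection $\nu_4\to-\nu_4$
exchanges $y_1$ and $y_2$, and together with the two copies of
$W(\mathsf D_3)$ it generates $W(\mathsf D_6)$. This proves (ii).

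Finally, take $\nu$ generic and close the contours in \eqref{sum} to the
left. Put
\[
\omega_k(n)=\prod_{j=1}^4
\frac{\Gamma(a_k+b_j-\theta+n)}{\Gamma(1+a_k-a_j+n)},\qquad
S_k=\frac{\prod_j\sin\pi(h-a_k-b_j)}{\pi\prod_{j\ne k}\sin\pi(a_j-a_k)} .
\]
By the reflection formula, the residue of $f(u)g(l-u)$ at $u=-a_k-n$ is
$S_k\,\omega_k(n)\,\omega_k(n+l+\theta)$. If $d$ is even, then $\theta$ is an
integer and $D(x-\theta)$ is an even polynomial that vanishes at the integers
$|x|<\theta$. We may therefore symmetrize the range of summation:
\begin{equation}\label{even}
\Psi=\frac12\sum_{k=1}^4S_k\sum_{m,n=0}^\infty
D(m-n-\theta)\,\omega_k(m)\,\omega_k(n),\qquad d\text{ even}.
\end{equation}
For $d=2$ the diagonal correctly receives the weight $D_0=1$. The series
converges absolutely, as $\omega_k(n)=O(n^{-d})$. Expanding $D(m-n-\theta)$
in falling factorials of $m$ and of $n$ gives (iii).

\section{Recursion relations}
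\label{sec:rec}

We now treat $\eta=(a_1,\dots,a_4,b_1,\dots,b_4)$ as a point of $\CC^8$, with
standard basis $e_1,\dots,e_8$. We say that $\eta$ has level $k$ if its
coordinates add up to $d-k$. Let $V_k$ be the space of symmetric polynomials
in $t_1,t_2$ of degree at most $k$ in each variable, so that $\dim V_1=3$ and
$\dim V_2=6$. For $\eta$ of level $k$ and $\phi\in V_k$ put
\[
\av{\phi}_\eta=\sum_{l\ge0}D_l\int\frac{du}{2\pi i}\,f(u)g(l-u)\,
\phi(t_1,t_2),\qquad t_1=u,\quad t_2=u-l-\theta .
\]
This is meromorphic in $\eta$ by the argument of section \ref{sec:prop}.
Define
\begin{gather*}
z_j=-a_j,\qquad z_{4+j}=b_j-\theta,\qquad p_i=-(t_1-z_i)(t_2-z_i),\\
P(t)=\prod_{i=1}^4(t-z_i),\qquad Q(t)=\prod_{i=5}^8(t-z_i).
\end{gather*}
Directly from \eqref{fg},
\begin{equation}\label{raise}
\av{\phi}_{\eta+e_i}=\av{p_i\phi}_\eta .
\end{equation}

The other relations come from summation by parts, in the manner of Aomoto's
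treatment of the Selberg integral \cite{Ao}. For a polynomial $\psi$ of
degree at most $2$ let
\begin{equation}\label{R}
R[\psi]=(P_1-Q_1)\psi_2+(P_2-Q_2)\psi_1
+\theta\,\frac{(P_1+Q_1)\psi_2-(P_2+Q_2)\psi_1}{t_1-t_2},
\end{equation}
where a subscript $i$ on $P,Q,\psi$ means evaluation at $t_i$. At level $2$
we have $P-Q=-2\theta t^3+\cdots$. The cubic terms in \eqref{R} then cancel,
so $R[\psi]\in V_2$. We claim that at this level
\begin{equation}\label{ibp}
\av{R[\psi]}=0 .
\end{equation}
Put $\alpha_l=2\binom{l+d-2}{l}$ and $\alpha_{-1}=0$. When
$t_1-t_2=l+\theta$,
\[
D_lR[\psi]=\alpha_l(P_1\psi_2-Q_2\psi_1)-\alpha_{l-1}(Q_1\psi_2-P_2\psi_1).
\]
Moreover $f(u)P(u)=f(u+1)Q(u+1)$ and
$g(v)Q(-v-\theta)=g(v+1)P(-v-1-\theta)$. Hence the integral of the first
bracket at $l$ equals that of the second bracket at $l+1$. The sum over
$l\le L$ telescopes to one term of size $O(L^{1-d})$, and \eqref{ibp}
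follows.

Consider, at level $2$, the map $(\phi,\psi)\mapsto p_i\phi+R[\psi]$ into
$V_2$, where $\phi\in V_1$. In the monomial bases its determinant is a
non-zero constant times
\begin{equation}\label{det}
Q(z_i)^2\,Q(z_i-\theta)\quad(i\le4),\qquad
P(z_i)^2\,P(z_i+\theta)\quad(i>4).
\end{equation}
To see this, note that setting $t_1=z_i$, $t_2=t$ identifies $V_2/p_iV_1$
with the polynomials in $t$ of degree at most $2$. For $i\le4$ we have
$P(z_i)=0$, so that
\begin{equation}\label{restr}
\begin{aligned}
R[(t-z_i)\psi](z_i,t)&=-Q(z_i)\,(t-z_i+\theta)\,\psi(t),\qquad\deg\psi\le1,\\
R[1](z_i,z_i-\theta)&=-2Q(z_i-\theta).
\end{aligned}
\end{equation}
This gives \eqref{det}. For $i>4$ replace $Q$ by $-P$ and $\theta$ by
$-\theta$ in \eqref{restr}.

A shift of $u$ shows that $\Psi$ is unchanged when all $a_j$ are raised, and
all $b_j$ lowered, by the same amount. We use this to set $b_1=0$, and then
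lower $a_4$ by one. This identifies the space of $\nu$ with the set of points
$\eta$ of level $1$ with $b_1=0$, and $\Psi=\av{p_4}_\eta$. From now on
$a_j,b_j$ denote these coordinates. Let $\FF=\CC(\nu)$. Let $\Lambda$ be the
lattice spanned by the $e_i-e_j$ with $i,j\ne5$, and let $T_\lambda$ be
translation by $\lambda$. A \emph{module} over a lattice will mean a
finite-dimensional vector space over the rational functions, with a
semilinear action of the translations in that lattice. In a one-dimensional
module $T_\lambda$ multiplies a basis vector by a rational function, the
\emph{multiplier}. The \emph{top part} of a rational function is the ratio of
the highest homogeneous parts of its numerator and denominator.

Take the coefficients of $V_k$ in $\FF$, and let $M=\av{V_1}$, a space of
meromorphic functions. By \eqref{det}, for $\phi\in V_1$ with constant
coefficients there is a unique $\phi'\in V_1$ such that, at the point
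$\eta-e_j$,
\begin{equation}\label{shift}
p_i\phi=p_j\phi'+R[\psi]\quad\text{for some }\psi .
\end{equation}
By \eqref{raise} and \eqref{ibp}, $T_{e_i-e_j}\av{\phi}=\av{\phi'}$. Thus $M$
is a $\Lambda$-module, and \eqref{shift} lifts $T_{e_i-e_j}$ to a semilinear
bijection of $V_1$. We shall need the following.

\medskip\noindent\textbf{(I)} \emph{The map $V_1\to M$ is bijective. For
every $N\ge1$, the $N\Lambda$-module $M$ has at most one proper non-zero
submodule, and it is generated by $\Psi$.}
\medskip

We show in Appendix \ref{app:line} that no positive power of the lift of
$T_{e_6-e_1}$ preserves a line in $V_1$. The kernel of $V_1\to M$ is
preserved by this lift, so it is not a line. Also $M\neq0$ by \eqref{res}.

Suppose that $\dim M=1$, so that the ratios $r_\lambda=T_\lambda J/J$ are
rational. The Ore-Sato theorem \cite{Sa,AP} states that non-zero rational
functions with $r_{\lambda+\mu}=r_\lambda T_\lambda r_\mu$ have the form
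$T_\lambda G/G$ for a gamma product $G$. Take $\lambda=e_2-e_3$. It follows
that the restriction of $r_\lambda$ to a hyperplane $a_1=c$ has a top part
independent of $c$. For $c=0$, \eqref{res} shows that this top part is
\[
\frac{a_2}{a_3}\prod_{j=2}^4\frac{a_3+b_j}{a_2+b_j}.
\]
But the symmetry $\nu\to-\nu$ of $J$ exchanges $a_1=0$ with $a_1=h$ and
reverses $\lambda$, so for $c=h$ the top part is the reciprocal of this. The
contradiction shows that $V_1\to M$ is bijective.

Consequently $M$ has no one-dimensional $N\Lambda$-submodule. It has at most
one of dimension two, as two would meet in a line. Such a submodule, being
unique, is stable under all of $\Lambda$. If it contained $\Psi$, it would
contain $\av{p_2},\av{p_3},\av{p_4}$, and these span $M$. This proves (I).

\section{Degeneration along a hyperplane}
\label{sec:index}

We attach to a module an invariant that measures the singularities met in
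translating it from one end of a family of parallel hyperplanes to the other.
It is a several-variable version of the finite singularities of a recurrence
used by van Hoeij \cite{vH}.

Put $w=a_1$ and $\tau=e_1-e_2$. Let $\Lambda_0\subset\Lambda$ be the
sublattice that preserves $w$, so that $\Lambda=\Lambda_0\oplus\ZZ\tau$. For
$c\in\CC$ let $\cO_c\subset\FF$ be the ring of functions with no pole along
$w=c$. It is a discrete valuation ring with uniformizer $\varpi=w-c$.

Let $E$ be an $N\Lambda$-module with a basis, and let $E(c)$ be the
$\cO_c$-span of that basis. A given invertible matrix over $\FF$ is
invertible over $\cO_c$ for all but finitely many $c$. Hence the
$\cO_c$-lattices $T_{n\tau}E(c+n)$, $n\in N\ZZ$, become constant as
$n\to+\infty$ and as $n\to-\infty$. For the same reason their limits
$E_c^\pm$ are independent of the basis and stable under $N\Lambda_0$. Adapted
bases show that they induce the corresponding lattices on submodules and
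quotients. Define the \emph{index}
\[
\chi_c(E)=[E_c^-/(E_c^-\cap E_c^+)]-[E_c^+/(E_c^-\cap E_c^+)].
\]
Here the brackets denote the formal sum of the composition factors, which are
simple $N\Lambda_0$-modules on the hyperplane $w=c$. The index is additive in
exact sequences. We shall also use the Brauer-Nesbitt principle, a
consequence of the Jordan-H\"older theorem: two stable lattices have
reductions with the same composition factors.

Call a module on the hyperplane \emph{bounded} if, in some basis, the
matrices of all $T_\lambda$ have entries of degree at most $0$. The
degree-zero parts of these matrices commute. Their joint eigenvalues, counted
with multiplicity, form the \emph{spectrum} of the module. By the same
principle, applied to the valuation $-\deg$, the spectrum does not depend on
the basis. Submodules and quotients of a bounded module are bounded, and the
spectrum is additive. We extend it linearly to formal sums of simple modules,
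giving the unbounded ones the spectrum zero.

Let us compute these invariants for $M$, with the basis $1$, $t_1+t_2$,
$t_1t_2$ of $V_1$. For $i\ne1,5$ the determinant \eqref{det} is a unit in
every $\cO_c$, so $M(c)$ is $\Lambda_0$-stable. Restrict to $w=c$ and give
$t_1,t_2$ degree one. In top degree we have $a_1=b_1=0$ and
$\sum_{j\ge2}(a_j+b_j)=0$. The top part of $P-Q$ is therefore
\begin{equation}\label{top}
t\Bigl[\prod_{j=2}^4(t+a_j)-\prod_{j=2}^4(t-b_j)\Bigr]=\kappa\,t\,(t-t_*),
\end{equation}
which defines the non-zero rational functions $\kappa$ and $t_*$. The last
term of \eqref{R} has lower degree. So the top part of $R[\psi]$ vanishes at
the three points $(t_1,t_2)=(0,0)$, $(0,t_*)$, $(t_*,t_*)$.

For $i,j\neq1,5$, \eqref{det} shows that the top part of the linear system
\eqref{shift} is non-singular. Hence $M(c)/\varpi M(c)$ is bounded, as one
sees in the basis $1$, $(t_1+t_2)/a_2$, $t_1t_2/a_2^2$. In top degree,
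$T_{e_i-e_j}$ multiplies the value of $\phi$ at each of the three points by
$p_i/p_j$. The spectrum thus consists of three characters $X_0,X_1,X_2$ of
$\Lambda_0$, one for each point in the order listed. For
$\lambda=\sum\lambda_ie_i$ they satisfy
\[
X_1/X_0=X_2/X_1=\xi,\qquad \xi(\lambda)=\prod_i(1-t_*/z_i)^{\lambda_i},
\]
with the $z_i$ replaced by their top parts.

Setting $t=-a_i$ and $t=b_j$ in \eqref{top} gives
\[
1+\frac{t_*}{a_i}=-\frac{\prod_{j\ge2}(a_i+b_j)}{\kappa\,a_i},\qquad
1-\frac{t_*}{b_j}=\frac{\prod_{i\ge2}(a_i+b_j)}{\kappa\,b_j}.
\]
Let $x_1,\dots,x_6$ now denote the linear forms $a_i-\sigma$ and $b_j+\sigma$
($i,j=2,3,4$), where $\sigma=\frac12(a_2+a_3+a_4)$. Their only linear
relation is $\sum x_i=0$. The fifteen sums of two of them are the forms
$a_i+b_j$, $-a_i$, $-b_j$. As $\sum\lambda_i=0$, the factor $\kappa$ drops
out, and
\begin{equation}\label{xi}
\xi(\lambda)=\pm\prod_{i<j}(x_i+x_j)^{(x_i+x_j)(\lambda)} .
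\end{equation}
In particular $X_0,X_1,X_2$ are distinct.

\medskip\noindent\textbf{(II)} \emph{Add the spectra of $\chi_c(M)$ over
$c\in\{0\}$ if $d$ is even, and over $c\in\{0,\theta\}$ if $d$ is odd. The
result is $2X_0+X_1$ or $X_0+2X_1$. Thus $X_0,X_1,X_2$ occur in it with three
different multiplicities.}
\medskip

By \eqref{shift} with $(i,j)=(1,2)$ we have $T_\tau M(c+1)\subset M(c)$.
Multiplication by $p_2$ identifies the quotient $B_c$ with
$V_2/(p_1V_1+{\rm im}\,R)$, taken over $\cO_c$. Up to a unit, the determinant
\eqref{det} for $i=1$ is $(w-\theta)^2w$. So $B_c=0$ unless $c=0$ or
$c=\theta$. Now $M_c^-/M_c^+$ is filtered by the translates of the $B_{c+n}$,
$n\in\ZZ$, and translation does not change a spectrum. The sum in (II) is
therefore the total spectrum of the non-zero $B_c$.

On $w=\theta$ we have $Q(z_1)=0$, while $R[1](z_1,t)$ has the non-zero top
part \eqref{top}. By \eqref{restr}, $B_\theta/\varpi B_\theta$ has dimension
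two. It is the quotient of $M(\theta)/\varpi M(\theta)$ by the line spanned
by $p_1$. The top part of $p_1$ is $-t_1t_2$, which vanishes at the first two
of our three points. So $B_\theta/\varpi B_\theta$ has spectrum $X_0+X_1$.

If $\theta\ne0$, then $B_\theta$ has length two and $B_0$ has length one. By
\eqref{restr}, $B_0$ is the quotient of $M(0)/\varpi M(0)$ by the plane
$\phi(0,-\theta)=0$. The top parts of these $\phi$ vanish at $(0,0)$, so
$B_0$ has spectrum $X_0$. If $\theta=0$, then $B_0$ has length three. Its
submodule $\varpi B_0$ has length one and is a quotient of $B_0/\varpi B_0$,
so it has spectrum $X_0$ or $X_1$. This proves (II).

\section{One integral does not suffice}
\label{sec:opt}

By rescaling $s$ and using Gauss's multiplication formula, we may bring the
integrand of \eqref{onefold}, up to a gamma product, to the form
\begin{equation}\label{normal}
F(s)=e^{\zeta s}\prod_{k=1}^m\Gamma_k(L_k),\qquad
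L_k=\varepsilon_ks+q_k,\qquad\varepsilon_k=\pm1,
\end{equation}
where each $\Gamma_k(L)$ is $\Gamma(L)$ or $1/\Gamma(1-L)$. Put
$\gamma=\sum_kq_k$, and let $\dot q_k$ be the linear part of $q_k$ along the
hyperplanes $w={\rm const}$. For a rational linear form $r$ on these
hyperplanes, define
\begin{equation}\label{Y}
Y_r(\lambda)=\prod_k(\varepsilon_kr+\dot q_k)^{(\varepsilon_kr+\dot q_k)(\lambda)},
\end{equation}
omitting the forms that vanish identically. This is, up to constants, the top
part of the multiplier of a residue of $F$ at a pole with linear part $r$. In
Appendix \ref{app:barnes} we prove the following.

\medskip\noindent\textbf{(III)} \emph{Let $I=\int F\,ds$, and suppose that
the $q_k$ change by integers under $N\Lambda$. Then $I$ continues
meromorphically and lies in an $N\Lambda$-module $\cN$ of meromorphic
functions. Suppose also that $\gamma$ is not a non-constant function of $w$
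alone. Then for every composition factor $S$ of $\cN$ and every $c$, the
index $\chi_c(S)$ is an integer combination of one-dimensional modules, each
of which has multipliers with top part
${\rm const}(\lambda)\,Y_r(\lambda)$ for some $r$.}
\medskip

The key point is that the character \eqref{xi} is not a ratio of two such
expressions.

\medskip\noindent\textbf{(IV)} \emph{There is no identity
$\xi(\lambda)^n={\rm const}(\lambda)\,Y_r(\lambda)/Y_{r'}(\lambda)$ on
$N\Lambda_0$ with $n\ne0$.}
\medskip

Suppose there were. Let $\ell=r-r'$, or any non-zero rational linear form if
$r=r'$. Let $\Pi$ be a two-dimensional space of linear forms that contains
$\ell$. For $\lambda$ with $\ell(\lambda)=0$, compare the total exponents, on
the two sides, of the linear factors that lie in $\Pi\setminus\CC\ell$. On
the right the total is zero, because the $k$th factors of $Y_r$ and $Y_{r'}$
are congruent modulo $\ell$ and have equal exponents. These $\lambda$ span
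the kernel of $\ell$, so \eqref{xi} gives
\begin{equation}\label{plane}
\sum_{x_i+x_j\in\Pi}(x_i+x_j)\in\CC\ell .
\end{equation}
At most one of the fifteen forms $x_i+x_j$ is proportional to $\ell$. By
\eqref{plane}, each of the others lies in a plane through $\ell$ that
contains a second one. There are two kinds of such planes.

The plane spanned by $x_i+x_j$ and $x_i+x_k$ contains no third form. For it,
\eqref{plane} forces $\ell$ to be proportional to $2x_i+x_j+x_k$. So at most
one plane of this kind occurs. The plane spanned by two forms with disjoint
indices contains exactly three forms, given by a partition of the six indices
into pairs. It contains $\ell$ only if the coefficients of $\ell$ are
constant on each pair. They are not all equal, so at most three partitions
qualify. We have accounted for at most $1+2+9<15$ forms. This proves (IV).

\medskip
We can now prove optimality. The ratio $(6\Delta)/\Psi$ is a gamma product,
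so suppose that $\Psi=\sum_jG_jI_j$. Choose $N$ so that all the affine forms
that occur change by integers under $N\Lambda$. By (I) and (III),
$M\subset\sum_jG_j\cN_j$.

First, a single $G_j\cN_j$ has all the composition factors of $M$ among its
own. Indeed, by (I), $M$ has a unique simple submodule $M_0$ and at most one
further composition factor. Let $\cN'$ be the sum of those $G_j\cN_j$ that do
not have $M_0$ as a composition factor. Then $M\cap\cN'=0$, so $M$ embeds in
a quotient of the sum of the remaining $G_j\cN_j$. Each of these has the
factor $M_0$, and one of them must also have the further factor, if there is
one.

Call this term $G\cN$. Its form $\gamma$ cannot be a non-constant function of
$a_1$ alone and also of $a_2$ alone. As $\Psi$ is symmetric in $a_1$ and
$a_2$, we may assume that the hypothesis of (III) holds.

The composition factors of $M$ now have the form $GS$, with $S$ a composition
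factor of $\cN$. Let $k_\pm$ be the eventual orders of $T_{n\tau}G/G$ along
$w=c$ as $n\to\pm\infty$. Then $(GS)^\pm_c=\varpi^{k_\pm}GS_c^\pm$. Summing
over the composition factors, we obtain
\[
\chi_c(M)=(k_+-k_-)\,[M(c)/\varpi M(c)]+\sum_SG\cdot\chi_c(S).
\]
For $\lambda\in N\Lambda_0$ the top part $\dot G(\lambda)$ of $T_\lambda G/G$
on $w=c$ does not depend on $c$. By (III), the spectrum in (II) is therefore
a multiple of $X_0+X_1+X_2$ plus an integer combination of characters
${\rm const}\cdot\dot G\,Y_r$. By (IV), at most one of $X_0,X_1,X_2$ is such
a character. The other two then occur with equal multiplicities, contrary to
(II). This completes the proof.

\appendix

\section{Absence of invariant lines}
\label{app:line}

Suppose that the $N$th power of the lift of $T_{e_6-e_1}$ preserves a line in
$V_1$. Use $\beta=b_2$ and $a_2,a_3,a_4,b_3,b_4$ as coordinates, so that the
translation is $\beta\to\beta+1$ with the other five fixed. Span the line by
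a vector with polynomial entries. Restrict it to the curve
\[
a_j=(\sqrt{-1})^{\,j-1}\rho+{\rm const}\quad(j=2,3,4),\qquad
b_{3,4}=\pm\rho^2+{\rm const},
\]
with the constants chosen so that the vector does not vanish identically.
Then $a_1=\rho-\beta+{\rm const}$. Rename $t+\theta$ as $t$. As
$\rho\to\infty$,
\[
-\rho^{-4}P\to1,\qquad-\rho^{-4}Q\to t(t-\beta),\qquad-\rho^{-2}p_1\to1 .
\]
Put $q_i=t_i(t_i-\beta)$. In the limit, the relations $R[\psi]\equiv0$ for
$\psi=1,\ t,\ t(t-\beta)$ amount to
\begin{gather*}
q_1+q_2\equiv2+\theta(t_1+t_2-\beta),\qquad q_1q_2\equiv1,\\
q_1t_2+q_2t_1\equiv t_1+t_2+\theta(t_1t_2-1).
\end{gather*}
They reduce each element of $V_2$ uniquely to one of $V_1$. So $\rho^2$ times
our operator tends to a semilinear operator $T$, whose matrix is that of
multiplication by $(t_1-\beta)(t_2-\beta)$ followed by this reduction. In the
basis $\phi_0=1$, $\phi_1=t_1+t_2-\theta$, $\phi_2=t_1t_2$ we find
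\[
T\phi_0=\beta(\beta-\theta)\phi_0-\beta\phi_1+\phi_2,\qquad
T\phi_1=\phi_1-2\beta\phi_0,\qquad T\phi_2=\phi_0 .
\]

The leading coefficient in $\rho$ of our vector spans a $T^N$-invariant line
over $\CC(\beta)$. Let $\phi$ be a vector on it with coprime polynomial
entries. The matrix of $T$ is polynomial and has constant determinant, so
$T^N\phi$ is a constant multiple of $\phi$. The $\CC$-span of the $T^i\phi$
is thus finite-dimensional. It contains an eigenvector
$A\phi_0+B\phi_1+C\phi_2$ of $T$, with polynomials $A,B,C$ and eigenvalue
$\mu\ne0$.

We finish with a degree count of the kind used by Petkov\v sek \cite{Pe}.
Writing $\hat A(\beta)=A(\beta+1)$, and similarly for $B$ and $C$, we have
\[
\mu C=\hat A,\qquad \hat B-\mu B=\beta\hat A,\qquad
\mu A=\beta(\beta-\theta)\hat A-2\beta\hat B+\hat C .
\]
If $A=0$, then $B=C=0$. So we may take $A$ monic of degree $n\ge0$. The first
and third equations give $2\hat B=(\beta-\theta)\hat A+O(\beta^{n-1})$. The
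coefficient of $\beta^{n+1}$ in the second equation then gives $\mu=-1$, and
that of $\beta^n$ gives $\theta+\frac12(n+1)=0$. Thus
\[
n=1-d,
\]
which is impossible for $d>1$. For $d=1$ there is a solution with $n=0$, in
keeping with the formulas linear in ${}_4F_3(1)$ that are known in that case
\cite{LPRS,VW}.

\section{The index of a one-fold Barnes integral}
\label{app:barnes}

Here we prove (III). The vectors $e_k$ now form the standard basis of
$\ZZ^m$.

\subsection{Chambers}

For $n\in\ZZ^m$ let $F_n$ be \eqref{normal} with $q_k$ replaced by $q_k+n_k$.
The form $L_k$ and its zero $s=r_k=-\varepsilon_k(q_k+n_k)$ always refer to
the current value of $n$. With $\varepsilon=(\varepsilon_k)$,
\begin{equation}\label{steps}
F_{n+e_k}=\pm L_kF_n,\qquad F_n(s+1)=e^\zeta F_{n+\varepsilon}(s),\qquad
T_\lambda F_n=F_{n+n(\lambda)},
\end{equation}
where $n(\lambda)$ is the vector of increments of the $q_k$.

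Call two indices \emph{linked} if $r_k-r_l$ is identically an integer, and
\emph{$c$-linked} if this holds on $w=c$. Place a marker at $r_k$ if
$\varepsilon_k=1$, and at $r_k-\frac12$ if $\varepsilon_k=-1$. A
\emph{chamber} is the set of all $n$ that give prescribed orderings to the
linked pairs of markers of opposite sign. We define \emph{$c$-chambers} in
the same way. Call $n$ \emph{admissible} if it lies in the chamber of $0$.
Adding $\varepsilon$ or $n(\lambda)$ preserves chambers. Adding
$\varepsilon$, or $n(\lambda)$ with $\lambda\in N\Lambda_0$, preserves
$c$-chambers.

Two points of a chamber, or of a $c$-chamber, are joined inside it by steps
$\pm e_k$ that involve only the coordinates in which they differ. Indeed, the
configuration in which each marker takes the larger of its two positions lies
in the same chamber. We reach it from either point by repeatedly advancing,
by one unit, the rightmost marker of a linked class that has not yet arrived.

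\subsection{The module}

For admissible $n$ and $\phi\in\FF[s]$ we define $I_n(\phi)=\int F_n\phi\,ds$
as follows. Admissibility ensures that the contour can separate the poles for
generic $\nu$. By Stirling's formula, at each end of the contour $F_n$ equals
\[
e^{l_\pm(\nu)}\,e^{\kappa_0s\log s+\kappa_\pm s}\,s^{\gamma(\nu)+{\rm const}}
\]
times an asymptotic series in $1/s$ with coefficients polynomial in $\nu$.
The linear functions $l_\pm$ and the constants $\kappa_0,\kappa_\pm$ do not
depend on $n$. As $I$ converges, there is no exponential growth along the
contour.

If $(\kappa_0,\kappa_\pm)\ne(0,0)$, the decay at that end is at least
exponential, or becomes so after a slight tilt of the contour that does not
alter $I$. Otherwise we take the finite part: the finitely many
non-integrable terms $s^\alpha$ are integrated with the primitive
$s^{\alpha+1}/(\alpha+1)$, or $\log s$ if $\alpha$ is identically $-1$, and
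the contribution from infinity is dropped. Deforming the finite part of the
contour in the usual way, we obtain functions $I_n(\phi)$ that are
meromorphic on $\CC^6$ and $\FF$-linear in $\phi$, with $I_0(1)=I$.

The substitution $s\to s+1$ changes a finite part at most by an element of
$\cN_\infty=\FF e^{l_+}+\FF e^{l_-}$. Let $\cN$ be spanned by $\cN_\infty$
and all the $I_n(\phi)$. It is stable under $N\Lambda$. The composition
factors of $\cN_\infty$ have index zero, so from now on we work in
$E=\cN/\cN_\infty$.

Put $A_\pm(s)=\prod_{\varepsilon_k=\pm1}(s-r_k)$. By \eqref{steps} there is a
constant $z=\pm e^\zeta$ such that, in $E$,
\begin{equation}\label{tel}
I_n\bigl(zA_+(s)\phi(s+1)-A_-(s)\phi(s)\bigr)=0 .
\end{equation}
For $\phi=s^i$ the polynomial in \eqref{tel} has a non-zero constant leading
coefficient, unless $z=1$ and $\deg A_+=\deg A_-$. In that case the degree
drops by one, and for large $i$ the leading coefficient is
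$i+\gamma+\sum_kn_k$. Under the hypothesis of (III), this is a unit in every
$\cO_c$ once $i$ exceeds a bound independent of $c$. So $I_n(\FF[s])$ is
always finite-dimensional, and under that hypothesis
\[
E_c[n]:=I_n(\cO_c[s])
\]
is generated over $\cO_c$ by a finite set of $I_n(s^i)$ that does not depend
on $c$.

Suppose that $n$ and $n+e_k$ are admissible. Then
$E_c[n+e_k]=I_n((s-r_k)\cO_c[s])$, so the quotient
\begin{equation}\label{quot}
E_c[n]/E_c[n+e_k]
\end{equation}
is generated by $I_n(1)$, and in it $I_n(\phi)=\phi(r_k)I_n(1)$. By
\eqref{tel} with $\phi=1$, it is annihilated by $A_{-\varepsilon_k}(r_k)$. A
factor $r_k-r_l$ of this product vanishes exactly when the step reverses the
order of the markers $k$ and $l$. Hence the product is non-zero in $\FF$, and
it is a unit in $\cO_c$ if the step stays in a $c$-chamber.

The same reasoning over $\FF$ shows that $E=I_n(\FF[s])$ for every admissible
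$n$, so $\cN$ is a module. Over $\cO_c$ it shows that the lattice $E_c[n]$
depends only on the $c$-chamber of $n$. In particular it is stable under
$N\Lambda_0$.

\subsection{The index}

Fix a basis of $E$. Then $E(c)=E_c[0]$ for all but finitely many $c$, and so
$E_c^\pm=E_c[n(\pm j\tau)]$ for large $j\in N\ZZ$. Join these two points by
admissible steps. This gives a chain of stable lattices from $E_c^-$ to
$E_c^+$ in which neighbours are nested, with quotients \eqref{quot}. The
chain induces one on any subquotient $S$ of $E$. Thus $\chi_c(S)$ is an
integer combination of composition factors of the modules \eqref{quot}.

It remains to find the action of $\lambda\in N\Lambda_0$ on the generator of
\eqref{quot}. Let $r$ be the linear part of $r_k$ along $w=c$. By
\eqref{steps}, $T_\lambda I_n(1)$ is a constant times $I_{n'}(1)$, where
$n'=n+n(\lambda)+r(\lambda)\varepsilon$. That is,
\[
n'_l-n_l=(\varepsilon_lr+\dot q_l)(\lambda).
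\]
This vanishes when $l$ is $c$-linked to $k$. We can therefore join $n$ to
$n'$, inside their $c$-chamber, by steps $\pm e_l$ with $l$ not $c$-linked to
$k$. The path shifted by $e_k$ stays in the $c$-chamber of $n+e_k$, so the
module \eqref{quot} is the same all along the path. In it, a step $e_l$
multiplies the generator by $\pm L_l(r_k)$, which is a unit in $\cO_c$. The
top part of this factor on $w=c$ is $\pm(\varepsilon_lr+\dot q_l)$, or a
constant if that form vanishes.

So $T_\lambda$ multiplies the generator by a unit with top part
${\rm const}(\lambda)\,Y_r(\lambda)$. The module \eqref{quot} is cyclic and
of finite length, and $T_\lambda$ fixes $\varpi$. All its composition factors
are therefore one-dimensional with this multiplier. This proves (III).

\end{document}
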